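\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Smallest eigenvalues of distance graphs]{The smallest eigenvalues of dual polar and Grassmann distance graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smallest eigenvalue of the distance-$j$ graph of every dual polar graph, and prove that the absolute values of its eigenvalues are unimodal outside the predicted exceptional cases. We also determine the smallest eigenvalue of every distance-$j$ graph of the binary Grassmann graph $G_2(2d,d)$. These results confirm three conjectures of Brouwer, Cioab\u{a}, Ihringer and McGinnis.
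\end{abstract}

\maketitle

\section{Introduction}

The smallest eigenvalue of a regular graph bounds its independence number, its chromatic number and its largest cut. For the distance graphs of the Johnson and Hamming schemes, Karloff \cite{Kar} and van Dam and Sotirov \cite{vDS} conjectured which eigenvalue is smallest when the distance is large. Brouwer, Cioab\u{a}, Ihringer and McGinnis \cite{BCIM} proved both conjectures and posed analogous ones for the classical schemes over finite fields. Cioab\u{a} and Gupta \cite{CG} settled those on bilinear and Hermitian forms graphs, and one of the two on Grassmann graphs. We treat the dual polar graphs and the remaining Grassmann case.

A finite classical polar space of rank $d$ over $\mathbb F_q$ has a parameter $e\in\{0,\frac12,1,\frac32,2\}$, and $q$ is a square when $e$ is not an integer \cite[Section~9.4]{BCN}. The vertices of its \emph{dual polar graph} are its maximal subspaces. Two of them are at distance $j$ when they meet in dimension $d-j$. Write $\qb nk$ for the Gaussian coefficient in base $q$, which is zero unless $0\le k\le n$. The eigenvalues of the distance-$j$ graph are
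\begin{equation}\label{eq:C}
C_j(i)=\sum_h(-1)^hq^{\binom h2+\binom{j-h}2+e(j-h)}\qb ih\qb{d-i}{j-h}\qquad(0\le i\le d);
\end{equation}
see Stanton \cite{Sta}, Vanhove \cite[Theorem~4.3.6]{Van} and \cite[Section~6]{BCIM}. For $1\le j\le d$, define an index $i_1$ as follows. If $j=d$, let $i_1:=1$ when $d$ is even or $e\ge1$, and $i_1:=d$ otherwise. If $j<d$ is odd, let $i_1:=d$. If $j<d$ is even, let
\begin{equation}\label{eq:index}
i_1:=\begin{cases}
\lfloor(d-j+2)/2\rfloor,&e=0,\\
(d-j+2)/2,&e\in\{\frac12,1\},\ d\text{ even},\\
(d+j-1)/2,&e\in\{\frac12,1\},\ d\text{ odd},\\
(d+j)/2,&e\in\{\frac32,2\},\ d\text{ even},\\
(d-j+3)/2,&e\in\{\frac32,2\},\ d\text{ odd},
\end{cases}
\end{equation}
with two exceptions for $q=e=2$: we take $i_1:=2$ if $j=d-2$ and $d\ge6$, and $i_1:=3$ if $j=d-4$ and $d\ge14$. We call a sequence \emph{unimodal} if it first weakly decreases and then weakly increases.

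\begin{conjecture}[{\cite[Section~6]{BCIM}}]\label{conj}
The smallest of the numbers $C_j(i)$, $0\le i\le d$, is $C_j(i_1)$. Their absolute values form a unimodal sequence, except possibly when $(q,e)=(2,1)$, or when $(q,e,j)=(2,2,d-4)$ and $8\le d\le12$.
\end{conjecture}

The smallest eigenvalue was found in \cite{BCIM} for odd $j$, and the case $j=d$ is immediate. The general problem was raised again by Smaldore \cite[Problem~4.6.6]{Sma}, who needed it to study regular systems in polar spaces. Our first two theorems prove Conjecture~\ref{conj}.

\begin{theorem}\label{thm:min}
For every finite classical polar space and every $1\le j\le d$, the smallest eigenvalue of the distance-$j$ graph of the dual polar graph is $C_j(i_1)$.
\end{theorem}

\begin{theorem}\label{thm:uni}
Let $(q,e)\ne(2,1)$ and $1\le j\le d$. Then $|C_j(0)|,\ldots,|C_j(d)|$ is unimodal, except possibly when $(q,e,j)=(2,2,d-4)$ and $8\le d\le12$.
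\end{theorem}

Neither exclusion can be dropped. For $(q,e,d)=(2,1,6)$ the numbers $C_5(1)$, $C_5(2)$, $C_5(3)$ are $1024,-1152,448$. For $(q,e,d)=(2,2,8)$ the numbers $C_4(3)$, $C_4(4)$, $C_4(5)$ are $20832,-27552,20832$.

The \emph{Grassmann graph} $G_q(n,d)$, where $n\ge2d$, has the $d$-subspaces of $\mathbb F_q^n$ as vertices. Let $G_j(i)$, $0\le i\le d$, be the eigenvalues of its distance-$j$ graph, as given in \eqref{eq:G} below. If $(n,q)\ne(2d,2)$, the smallest is $G_j(d-j+1)$; see \cite[Section~5]{BCIM} and \cite{CG}. For $(n,q)=(2d,2)$, a different answer is predicted by \cite[Conjecture~5.5(ii)]{BCIM}. It was proved there for $7\le j\le d-5$, and the other values of $j$ are listed as open in \cite{CG}. The following theorem contains that conjecture and covers every $j$.

\begin{theorem}\label{thm:gr}
Let $q=2$, $n=2d$ and $1\le j\le d$. The smallest of the numbers $G_j(i)$ is $G_j(d-j)$ if $d\ge6$ and $3\le j\le d-2$, and is $G_j(d-j+1)$ otherwise. Moreover, $G_j(d-j)<0$ if $(d,j)=(5,3)$, or if $d\ge6$ and $2\le j\le d-2$.
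\end{theorem}

As in \cite{BCIM,CG}, we compare alternating sums with their largest terms. This alone is not enough for \eqref{eq:C}, where the two largest terms can nearly cancel. We avoid the cancellation by pairing linear factors of opposite sign in the generating function.

Section~\ref{sec:pre} collects the recurrences and coefficient estimates. Section~\ref{sec:polar} proves Theorem~\ref{thm:min} by comparing the first local minima from the two ends of the sequence, and Theorem~\ref{thm:uni} by comparing consecutive terms. Section~\ref{sec:gr} proves Theorem~\ref{thm:gr}. No step requires a computer.

\section{Preliminaries}\label{sec:pre}

Subsection~\ref{sec:rec} derives the recurrences from a product formula. Subsection~\ref{sec:sign} determines signs from the terms of \eqref{eq:C}. Subsection~\ref{sec:pair} estimates the coefficients of the paired product.

\subsection{Recurrences}\label{sec:rec}

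Put $p:=1/q$, $[n]:=\qb n1$ and $(z;q)_n:=\prod_{r=0}^{n-1}(1-q^rz)$. To treat both ends of the sequence at once, let $\eta\in\{e,-e\}$ and define
\[
P_i^{d,\eta}(z):=(z;q)_i(-q^\eta z;q)_{d-i}=\sum_jC_j^{d,\eta}(i)z^j.
\]
When $d$ and $j$ are fixed, we abbreviate $C_j^{d,\eta}(i)$ to $c_\eta(i)$ or $c(i)$. The $q$-binomial theorem gives
\[
c(i)=\sum_h(-1)^hT_h,\qquad T_h=T_h(i):=q^{\binom h2+\binom{j-h}2+\eta(j-h)}\qb ih\qb{d-i}{j-h},
\]
so $c_e(i)=C_j(i)$. Since $P_{d-i}^{d,\eta}(z)=P_i^{d,-\eta}(-q^\eta z)$, we have
\begin{equation}\label{eq:reflect}
c_\eta(d-i)=(-q^\eta)^jc_{-\eta}(i).
\end{equation}
The following notation is used throughout Sections~\ref{sec:pre} and~\ref{sec:polar}:
\[
b:=d-j,\qquad \nu:=2i-b-\eta,\qquad \sigma:=d-1+\eta-2i=j-1-\nu.
\]
Replacing $(d,j)$ by $(d-1,j-1)$ changes neither $b$ nor $\nu$.

The next identities are standard relations for $q$-Krawtchouk polynomials. We include the short proof.

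\begin{lemma}\label{lem:rec}
Let $x:=q^i$ and $y:=q^{d+\eta-i}$.
\begin{enumerate}
\item[(a)] For $0\le i<d$, put $v_m:=C_m^{d-1,\eta}(i)$. Then $c(i)-c(i+1)$ has the sign of $v_{j-1}$, and $|c(i)|-|c(i+1)|$ has the sign of
\[
v_{j-1}\bigl(2v_j+q^i(q^\sigma-1)v_{j-1}\bigr).
\]
\item[(b)] For $0<i<d$, we have
\begin{equation}\label{eq:diff}
B\bigl(c(i+1)-c(i)\bigr)+D\bigl(c(i-1)-c(i)\bigr)=-\lambda c(i),
\end{equation}
where $\lambda:=1-p^j$ and
\[
B:=\frac{(y+1)(y-q^\eta)}{(y+qx)(x+y)}>0,\qquad D:=\frac{(x-1)(x+q^\eta)}{(x+qy)(x+y)}>0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $P_i^{d-1,\eta}$ by $1+pyz$ and by $1-xz$ gives $c(i)=v_j+pyv_{j-1}$ and $c(i+1)=v_j-xv_{j-1}$. Part (a) follows by taking their difference and sum, since $py-x=q^i(q^\sigma-1)$. For (b), the quadratic polynomials $(1-pz)(1+pq^\eta z)$ and
\[
B(1-xz)(1-pxz)+(1-B-D)(1-pxz)(1+pyz)+D(1+yz)(1+pyz)
\]
agree at $z=0$, $q/x$ and $-q/y$, so they are equal. Multiply both by $P_{i-1}^{d-2,\eta}(z)$ and compare coefficients of $z^j$.
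\end{proof}

\subsection{Sign estimates}\label{sec:sign}

If $T_h(i)\ne0$, then
\begin{equation}\label{eq:ratio}
\frac{T_{h+1}}{T_h}=q^{\nu-2h-1}\frac{(1-p^{i-h})(1-p^{j-h})}{(1-p^{h+1})(1-p^{b-i+h+1})},
\end{equation}
and, for $i<d$,
\begin{equation}\label{eq:next}
\frac{T_{h+1}(i+1)}{T_h(i)}=q^{-\sigma}\frac{(1-p^{i+1})(1-p^{j-h})}{(1-p^{h+1})(1-p^{d-i})}<\frac{q^{-\sigma}}{1-p}.
\end{equation}
The ratio \eqref{eq:ratio} decreases with $h$, so the terms $T_h$ first increase and then decrease. We use the usual bounds for alternating sums of monotone terms without further comment. In particular, if $T_h$ is a largest term, then
\begin{equation}\label{eq:alt}
T_h-T_{h-1}-T_{h+1}\le(-1)^hc(i)\le T_h.
\end{equation}

\begin{lemma}\label{lem:half}
Let $\eta\notin\mathbb Z$, $b\ge1$ and $-\frac12\le\nu\le2j+\frac12$. Let $h$ be the integer nearest to $\nu/2$. Then $T_h$ is the largest term, and $0<T_h/6\le(-1)^hc(i)\le T_h$.
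\end{lemma}

\begin{proof}
Here $q\ge4$ and $\nu-2h=\pm\frac12$. Put $(k_1,k_2,k_3,k_4):=(h,b-i+h,i-h,j-h)$. Then $k_1,k_4\ge0$. Since $k_2+k_3=b\ge1$ and $|k_3-k_2|=|\eta\pm\frac12|\le2$, also $k_2,k_3\ge0$. Hence $T_h>0$, and
\[
\frac{T_{h+1}}{T_h}=\frac{q^{\nu-2h-1}(1-p^{k_3})(1-p^{k_4})}{(1-p^{k_1+1})(1-p^{k_2+1})},\qquad
\frac{T_{h-1}}{T_h}=\frac{q^{2h-\nu-1}(1-p^{k_1})(1-p^{k_2})}{(1-p^{k_3+1})(1-p^{k_4+1})}.
\]
By \eqref{eq:alt}, it suffices to show that these ratios have sum at most $\frac56$. By symmetry, assume $\nu-2h=\frac12$. If $k_1k_2>0$, the sum is at most $\frac12(\frac{16}{15})^2+\frac18(\frac43)^2<\frac56$. Otherwise the second ratio is zero. If $k_2>0$, the first is at most $\frac12\cdot\frac43\cdot\frac{16}{15}<\frac56$. If $k_2=0$, then $k_3\le2$, and the first is at most $\frac12(1-p^2)/(1-p)^2\le\frac56$.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $b,j\ge1$.
\begin{enumerate}
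\item[(a)] If $\nu\le-1$, then $c(i)\ge T_0/2>0$.
\item[(b)] If $\nu=0$ and $j\ge3$, then $c(i)>0$, unless $q=\eta=2$ and $b\in\{2,4\}$. For $q=\eta=2$ and every $j\ge1$, writing $t:=2^{-j}$, we have
\begin{equation}\label{eq:exc}
\frac{c(2)}{T_0(2)}=\frac{t^2+3t-1}{3}\quad(b=2),\qquad
\frac{c(3)}{T_0(3)}=\frac{8t^3+91t^2+217t-1}{315}\quad(b=4).
\end{equation}
\item[(c)] Let $\eta\in\mathbb Z$, $j\ge3$ and $(q,\eta,b)\ne(2,2,2)$. Then $c(i)\le0$ if $i=1$ and $\nu\ge1$, or if $i\ge2$ and $\nu\in\{1,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b) we have $i\le b$, so $T_0>0$. In (a), $b-i+1=i-\eta-\nu+1\ge i$, so \eqref{eq:ratio} gives $T_1/T_0\le p^2/(1-p)\le\frac12$.

In (b), $\eta$ is an integer and
\[
\frac{T_1}{T_0}=\frac{(1-p^i)(1-p^j)}{(q-1)(1-p^{i-\eta+1})}.
\]
This is less than $1$ if $\eta\le1$ or $q\ge3$. If $q=\eta=2$, then $i=b/2+1$ and
\[
\frac{T_2}{T_0}=\frac{(1-t)(1-2t)}6,\qquad \frac{T_3}{T_2}=\frac{(1-4t)(1-p^{i-2})}{28(1-p^{i+1})}.
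\]
Taking $i=2,3$ gives \eqref{eq:exc}. For $i\ge4$ and $j\ge3$ we obtain
\[
c(i)/T_0\ge1-(1-t)\bigl(\tfrac{15}{14}-\tfrac16\cdot\tfrac34\cdot\tfrac{27}{28}\bigr)>0.
\]

In (c) we have $1\le i\le b+1$, so $T_1>0$. Also $T_3\le T_2$ by \eqref{eq:ratio}. It therefore suffices to prove $K+L\le1$, where
\[
K:=\frac{T_0}{T_1}=\frac{q^{1-\nu}(1-p)(1-p^{i-\eta-\nu+1})}{(1-p^i)(1-p^j)},\qquad
L:=\frac{T_2}{T_1}=\frac{q^{\nu-3}(1-p^{i-1})(1-p^{j-1})}{(1-p^2)(1-p^{i-\eta-\nu+2})}.
\]
If $i=1$, then $L=0$ and $K=q^{1-\nu}(1-p^b)/(1-p^j)$. This is at most $\frac47$ for $\nu\ge2$, and at most $1$ for $\nu=1$, because then $b\le3\le j$.

Let $i\ge2$. If $\nu=1$, then $|\eta|\le2$ gives
\[
K+L\le\frac{(1-p)(1+p^2)}{1-p^j}+\frac{p^2(1-p^{j-1})}{1-p^2}.
\]
For $j=3$ the right side is $1-p/(1+p+p^2)+p^2<1$. For $j\ge4$ it is at most $1/(1+p)+p^2/(1-p^2)\le1$.

If $\nu=2$ and $q\ge3$, then $K+L\le\frac9{26}+\frac9{16}<1$. If $\nu=q=2$, then
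\[
K+L\le\frac27\cdot\frac{1-p^{i-\eta-1}}{1-p^i}+\frac23\cdot\frac{1-p^{i-1}}{1-p^{i-\eta}}.
\]
For $\eta\le1$ this is at most $\frac13+\frac23$. For $\eta=2$ we have $i=b/2+2\ge4$. The bound is then $\frac{16}{105}+\frac79<1$ for $i=4$, and at most $\frac27+\frac57$ for $i\ge5$.
\end{proof}

\subsection{Paired factors}\label{sec:pair}

For integers $u,s\ge0$, let
\begin{equation}\label{eq:R}
R(z)=\sum_mR_mz^m:=(z;q)_u(-z;q)_{u+s}=(z^2;q^2)_u(-q^uz;q)_s.
\end{equation}
Expanding the last product, rather than the middle one, gives sums whose terms decrease rapidly.

\begin{lemma}\label{lem:pair}
Let $s\ge1$ and $0\le l\le u$. Put $k:=u-l$, $t:=p^s$ and $\mu:=(1-p^{2k})/(1-p^{2l+2})$. There is a number $\tau>0$ such that
\[
(R_{s+2l-2},R_{s+2l-1},R_{s+2l},R_{s+2l+1},R_{s+2l+2})=(-1)^l\tau\,(-W,U,A,-X,-V),
\]
where
\begin{gather*}
1-\rho\le A\le1,\qquad \rho:=\frac{q^2(1-p^{2k})(1-t)(1-qt)}{(q^{2l+2}-1)(q-1)(q^2-1)}\le\frac49,\\
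0\le U\le p^u\frac{1-t}{1-p},\qquad 0\le V\le q^{2k-2}\mu,\qquad W\le p^{2k}\frac{1-p^{2l}}{1-p^{2k+2}},\\
(1-\rho')X_0\le X\le X_0:=q^{k-l-2}\mu\frac{1-t}{1-p}.
\end{gather*}
Here $\rho':=0$ for $k\le1$, and $\rho':=p^4$ for $k\ge2$.
\end{lemma}

\begin{proof}
We have $R_m=\sum_r(-1)^r\tau(r,m-2r)$, where
\[
\tau(r,n):=q^{r(r-1)+un+\binom n2}\qb ur_{q^2}\qb sn.
\]
If $\tau(r,n)\ne0$, then
\begin{equation}\label{eq:tau}
\frac{\tau(r+1,n-2)}{\tau(r,n)}=\frac{q^2(1-p^{2(u-r)})(1-p^n)(1-p^{n-1})}{(q^{2r+2}-1)(q^{s-n+1}-1)(q^{s-n+2}-1)}\le\frac49.
\end{equation}
Thus $R_m$ lies between its first term and the sum of its first two terms. Take $\tau:=\tau(l,s)$. The first terms of $R_{s+2l-1},\ldots,R_{s+2l+2}$ have absolute values
\[
\tau(l,s-1),\qquad \tau(l,s),\qquad \tau(l+1,s-1),\qquad \tau(l+1,s).
\]
Dividing by $\tau$ gives the upper bounds for $U,A,X,V$. The lower bounds for $A$ and $X$ follow from \eqref{eq:tau} at $(l,s)$ and $(l+1,s-1)$. If $l\ge1$, then $W\le\tau(l-1,s)/\tau$, which is the stated bound. If $l=0$, then $R_{s-2}\ge0$, so $W\le0$.
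\end{proof}

\section{Dual polar graphs}\label{sec:polar}

In Subsection~\ref{sec:local} we locate the first local minimum of $c_\eta$ and show that it controls half of the sequence. Subsection~\ref{sec:minproof} compares the two halves and proves Theorem~\ref{thm:min}. Subsection~\ref{sec:uniproof} proves Theorem~\ref{thm:uni}.

\subsection{The first local minimum}\label{sec:local}

In this subsection $j$ is even and $4\le j<d$. Let $N_\eta$ be the least $i$ with $c_\eta(i+1)\ge c_\eta(i)$.

\begin{lemma}\label{lem:N}
We have $N_\eta=\lceil(b+\eta+1)/2\rceil$, with the following exceptions: $N_{-2}=1$ if $b=1$; $N_2=2$ if $q=b=2$; and $N_2=3$ if $q=2$, $b=4$ and $j\ge10$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rec}(a), $N_\eta$ is the least $i$ with $C_{j-1}^{d-1,\eta}(i)\le0$. Apply Lemmas~\ref{lem:half} and~\ref{lem:sign} to $(d-1,j-1)$. Outside the cases in \eqref{eq:exc}, they show that $N_\eta$ is the least $i\ge1$ with $\nu\ge1$. This equals $\lceil(b+\eta+1)/2\rceil$ unless $(\eta,b)=(-2,1)$. In \eqref{eq:exc} we now have $t=2^{1-j}\le\frac18$. The first expression is negative. The second is positive for $j\le8$ and negative for $j\ge10$.
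\end{proof}

The next argument is a discrete form of Sonin's principle on successive extrema. A three-term recurrence is used in a similar way for Hamming graphs in \cite[Section~2]{BCIM}.

\begin{proposition}\label{prop:max}
We have $c_\eta(m)\ge c_\eta(N_\eta)$ whenever $2m\le d+\eta+\frac12$. Consequently, the smallest eigenvalue is the smaller of $C_j(N_e)$ and $C_j(d-N_{-e})$.
\end{proposition}

\begin{proof}
Write $N:=N_\eta$. The inequality is clear for $m\le N$. Suppose that $i\ge N$ and $2i\le d+\eta-\frac32$. We first show that the coefficients in \eqref{eq:diff} satisfy
\begin{equation}\label{eq:BD}
2D\le\lambda\le2B.
\end{equation}
Put $\omega:=x/y$. Then $\omega\le q^{-3/2}$, and $\omega\le q^{-2}$ if $\eta$ is an integer. In both cases $d-i\ge d/2$, so $d-i\ge3$. We have
\[
D\le p\,\omega(\omega+p^{d-i})<\tfrac14,\qquad B=\frac{(1+1/y)(1-p^{d-i})}{(1+q\omega)(1+\omega)}.
\]
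If $q\ge3$, the denominator is at most $\frac{27}{16}$, and $B>\frac12$. If $q=2$, it is at most $\frac{15}8$, so $B\ge\frac12$ when $d-i\ge4$. If $q=2$ and $d-i=3$, then $d\le6$, $j=4$ and $y\le32$. In that case $B\ge\frac{33}{32}\cdot\frac78\cdot\frac8{15}>\frac{15}{32}=\lambda/2$. This proves \eqref{eq:BD}.

At $i=N$, the first term on the left of \eqref{eq:diff} is nonnegative and the second is positive. Hence $c(N)<0$ and $0\le c(N+1)-c(N)\le2|c(N)|$, so $|c(N+1)|\le|c(N)|$. For $i>N$, write \eqref{eq:diff} as
\[
Bc(i+1)=(B+D-\lambda)c(i)-Dc(i-1).
\]
By \eqref{eq:BD}, $|B+D-\lambda|+D\le B$. Induction gives $|c(i+1)|\le|c(N)|$, which proves the first assertion.

Every $m$ satisfies $2m\le d+e+\frac12$ or $2(d-m)\le d-e+\frac12$. Since $j$ is even, the second assertion follows from \eqref{eq:reflect}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:min}}\label{sec:minproof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
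The two highest coefficients of $P_i^{d,e}$ are
\begin{equation}\label{eq:top}
C_d(i)=(-1)^iq^{\binom d2+de-i(d+e-i)},\qquad
C_{d-1}(i)=C_d(i)\,\frac{p^i+p^e-1-p^{d+e-i}}{1-p}.
\end{equation}
If $j=d$, we must minimize the concave function $i(d+e-i)$ over odd $i$. Comparing $i=1$ with the largest odd index gives $i_1$.

Let $j<d$ be odd; we reprove this known case for completeness. For $i\ge e$, the number $|C_j(i)|$ is at most the coefficient of $z^j$ in $(-z;q)_i(-q^iz;q)_{d-i}=(-z;q)_d$, which is $-C_j(d)$. For $i<e$ we have $\nu\le-\frac12$, so $C_j(i)>0$ by Lemmas~\ref{lem:half} and~\ref{lem:sign}(a).

Let $j=2<d$. By Lemma~\ref{lem:rec}(a), $C_2(i)-C_2(i+1)$ has the sign of $q^i(q^\sigma-1)-(q^e-1)$. This is nonpositive for $\sigma\le0$ and nonnegative for $\sigma\ge e$. If $0<\sigma<e$, then $\sigma=e-1$, $e\ge\frac32$ and $i=d/2\ge2$; the expression is again nonnegative, because $q^e\ge q+1$. Thus the minimum is attained at $\lceil(d+e-1)/2\rceil=i_1$.

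From now on $j$ is even and $4\le j<d$. By Proposition~\ref{prop:max}, it remains to compare two eigenvalues. For $e=0$ they are equal by \eqref{eq:reflect}, and $N_0=i_1$.

\smallskip
\emph{Case 1: $e\in\{\frac12,\frac32\}$.} Choose $\eta=\pm e$ with $b+\eta\equiv\frac12\pmod2$, and put $i:=N_\eta$ and $i':=N_{-\eta}$. Lemma~\ref{lem:N} gives $i+i'=b+2$ and $i-i'=\eta-\frac12\le1$. For $c_\eta$, the values of $\nu$ at $i$ and $d-i'$ are $\frac32$ and $2j-\frac52$. Lemma~\ref{lem:half}, \eqref{eq:ratio} and \eqref{eq:alt} give
\[
-c_\eta(i)\ge\bigl(1-\tfrac{128}{255}-\tfrac8{45}\bigr)T_1(i)>\tfrac3{10}T_1(i),\qquad -c_\eta(d-i')\le T_{j-1}(d-i').
\]
Moreover,
\[
\frac{T_1(i)}{T_{j-1}(d-i')}=q^{(j-2)/2}\prod_{r=1}^{j-2}\frac{1-p^{i'+r}}{1-p^{i+r}}\ge4\cdot\frac{15}{16},
\]
since the product is at least $1$ if $i\le i'$ and telescopes if $i=i'+1$. Hence $c_\eta(i)<c_\eta(d-i')$. The minimum of $C_j$ is therefore at $N_e$ if $\eta=e$, and at $d-N_{-e}$ if $\eta=-e$. This agrees with \eqref{eq:index}.

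\smallskip
\emph{Case 2: $e\in\{1,2\}$, and no exception of Lemma~\ref{lem:N} occurs.} Put $u:=N_{-e}=N_e-e$ and $R:=P_u^{d-e,0}$. Then
\[
P_{u+e}^{d,e}(z)=(z;q)_eR(q^ez),\qquad P_{d-u}^{d,e}(z)=(z;q)_eR(-q^ez).
\]
The odd part of $(z;q)_e$ is $-[e]z$, so
\[
C_j(u+e)-C_j(d-u)=-2[e]\,q^{e(j-1)}C_{j-1}^{d-e,0}(u).
\]
The parameter $b$ of the last factor is $b':=b-e+1\ge1$, and $u=\lceil b'/2\rceil$. Its parameter $\nu$ is thus $0$ if $d+e$ is odd, and $1$ if $d+e$ is even. By Lemma~\ref{lem:sign}, the factor is positive in the first case and nonpositive in the second. The minimum is at $u+e=(d-j+e+1)/2$ in the first case and at $d-u=(d+j+e-2)/2$ in the second, as in \eqref{eq:index}.

\smallskip
\emph{Case 3: $e=2$, and an exception of Lemma~\ref{lem:N} occurs.} If $b=1$, the candidates are $2$ and $d-1$, and $d\ge5$ is odd. By \eqref{eq:top}, both values are negative and $C_j(2)/C_j(d-1)>q^{d-3}(1-2p^2)>1$. Hence the minimum is at $2=i_1$.

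In the other two exceptions $q=2$; put $t:=2^{-j}$. If $b=2$, the candidates are $2$ and $d-1$. Summing the two terms of $C_j(d-1)$ gives
\[
C_j(d-1)=-T_0(2)\,t(2-t)(5-8t)/3.
\]
Since $t\le\frac1{16}$, we have $1-3t-t^2>10t$, and \eqref{eq:exc} gives $C_j(2)<C_j(d-1)$. If $b=4$ and $j\ge10$, the candidates are $3$ and $d-2$. Summing three terms gives
\[
C_j(d-2)=-T_0(3)\,t(4-t)(127+24t-256t^2)/315.
\]
Since $t\le2^{-10}$, we have $1-217t-91t^2-8t^3>512t$, and \eqref{eq:exc} gives $C_j(3)<C_j(d-2)$. These are the two exceptions to \eqref{eq:index}.
\end{proof}

\begin{example}
For $(q,e,d,j)=(2,2,6,4)$, the eigenvalues $C_4(0),\ldots,C_4(6)$ are
\[
10665984,\quad 428544,\quad -4416,\quad -672,\quad 864,\quad -2976,\quad 41664.
\]
The local minima are at $N_2=2$ and $d-N_{-2}=5$. The general rule in \eqref{eq:index} would select the second, but the first is smaller.
\end{example}

\subsection{Proof of Theorem~\ref{thm:uni}}\label{sec:uniproof}

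For $0\le i<d$, say that step $i$ \emph{falls} if $|c_\eta(i+1)|\le|c_\eta(i)|$, and \emph{rises} if the reverse inequality holds.

\begin{proposition}\label{prop:fall}
Let $(q,e)\ne(2,1)$ and $2\le j<d$. Step $i$ falls in each of the following cases.
\begin{enumerate}
\item[(a)] $\nu\le-1$.
\item[(b)] $\eta\notin\mathbb Z$ and $\sigma\ge\frac32$.
\item[(c)] $\nu\ge0$ is even, and either $\sigma\ge2$, or $\sigma=1$ and $\eta\le0$. Here we exclude $(q,\eta,b,i)=(2,2,4,3)$ with $j\le8$.
\item[(d)] $\nu\ge1$ is odd, $\sigma\ge1$, and at least one of $\eta\ge0$, $b=1$, $\sigma\ge e+1$ holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Lemma~\ref{lem:sign}(a) gives $v_{j-1}>0$, so $c(i+1)<c(i)$. At index $i+1$, the terms decrease from $T_1$ on, by \eqref{eq:ratio}. Since $\sigma\ge2$, \eqref{eq:next} gives
\[
-c(i+1)\le T_1(i+1)\le T_0(i)/2\le c(i).
\]

(b) By (a), we may assume $\nu\ge-\frac12$. With $h$ as in Lemma~\ref{lem:half}, \eqref{eq:next} gives
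\[
|c(i+1)|\le T_{h+1}(i+1)\le T_h(i)/6\le|c(i)|.
\]

In (c) and (d), $\eta$ is an integer. Put $\eta^+:=\max(\eta,0)$, $s:=\sigma$ and $u:=i-\eta^+$. Then $u\ge0$, because $2i\ge b+\eta$. Let $(\alpha,\beta)$ be $(0,0)$, $(p,0)$ or $(p+p^2,p^3)$ for $e=0,1,2$, respectively, and let $\gamma:=\alpha\operatorname{sgn}\eta$. With $R$ as in \eqref{eq:R},
\[
P_i^{d-1,\eta}(p^{\eta^+}z)=(1-\gamma z+\beta z^2)R(z)=:\sum_mw_mz^m.
\]
By Lemma~\ref{lem:rec}(a), step $i$ falls if
\begin{equation}\label{eq:crit}
w_{j-1}(2w_j+\theta w_{j-1})\ge0,\qquad\text{where }\theta:=q^u(q^s-1).
\end{equation}
We have $j-1=s+\nu$ and $b=2u+e-\nu$. Put $l:=\lfloor\nu/2\rfloor$; then $k:=u-l\ge0$, since $b\ge1$. We use the notation of Lemma~\ref{lem:pair} and divide all $w_m$ by $(-1)^l\tau$.

(c) Here $w_{j-1}=A-\gamma U-\beta W$ and $w_j=-X-\gamma A+\beta U$. Thus \eqref{eq:crit} holds if $\Sigma_1+\Sigma_2\le1$, where
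\[
\Sigma_1:=\rho+\beta\max(W,0)+2X/\theta,\qquad \Sigma_2:=\max(\gamma,0)(U+2/\theta).
\]
Lemma~\ref{lem:pair} gives $W\le\frac43$ and
\[
\frac{2X}\theta\le\frac{2t}{(1-p)(q^{2l+2}-1)}.
\]
If $q\ge3$, then $\Sigma_1\le\frac9{128}+\frac4{81}+\frac{3t}8$. This suffices for $\eta\le0$. For $\eta>0$ we have $t\le\frac19$ and $\Sigma_2\le\frac23+\frac19$, so $\Sigma_1+\Sigma_2<1$.

Let $q=2$. If $l=0$, then $W\le0$ and
\[
\Sigma_1\le\tfrac49(1-t)(1-2t)+\tfrac43t=\tfrac49+\tfrac89t^2.
\]
If $l\ge1$, then $\Sigma_1\le\frac4{45}+\frac16+\frac2{15}<\frac49$. This settles $\eta\le0$. If $\eta=2$, then $t\le\frac14$, so $\Sigma_1\le\frac12$. For $u\ge2$ we also have $\Sigma_2\le\frac38+\frac18$. For $u=l=1$ we have $\rho=X=0$ and $W\le1$, so
\[
\Sigma_1+\Sigma_2\le\frac18+\frac34(1-t)+\frac{3t}{4(1-t)}\le\frac{15}{16}.
\]
There remain $l=0$ and $u\in\{0,1\}$, that is, $(b,i)=(2,2)$ and $(4,3)$. Here $w_j<0$, because $A\ge\frac59$ and $U\le2$. Applying \eqref{eq:exc} to $(d-1,j-1)$ gives $w_{j-1}<0$, since $j\ge3$ in the first case and $j\ge9$ in the second. So \eqref{eq:crit} holds again.

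(d) Here $w_{j-1}=-X-\gamma A+\beta U$ and $w_j=-V+\gamma X+\beta A$. Suppose first that $\eta\ge0$. Since $\gamma\ge6\beta$ and $U\le\frac{18}5A$, we have $-w_{j-1}\ge X+2\beta A\ge0$. Also $\theta\ge1$, and $\theta\ge2$ whenever $X\ne0$. Hence $-\theta w_{j-1}\ge2\gamma X+2\beta A\ge2w_j$, which gives \eqref{eq:crit}.

Suppose that $\eta<0$, so that
\[
w_{j-1}=\alpha A+\beta U-X,\qquad w_j=\beta A-V-\alpha X.
\]
If $k=0$, which is equivalent to $b=1$, then $X=V=0$ and both numbers are nonnegative. We may therefore assume $k\ge1$ and $s\ge e+1$.

If $k>l$, then $\mu\ge1$ and $\rho'+p^{u+2}\le p^3$. Thus
\[
X-\beta U\ge(1-\rho'-p^{u+2})\,\frac{p(1-t)}{1-p}\ge(1-p^3)(\alpha+p^{e+1})>\alpha.
\]
Since $\alpha^2>\beta$, both $w_{j-1}$ and $w_j$ are negative.

Finally let $1\le k\le l$. As $(q,e)\ne(2,1)$, we have $p^2\le\alpha/3$, $p^2/(1-p)\le2\alpha/3$ and $q^s-1\ge7$. Since $\mu\le1$ and $u\ge2$, it follows that
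\[
A\ge\tfrac{41}{45},\qquad X\le\tfrac23\alpha\le\tfrac12,\qquad V\le q^{u-2}\le\tfrac1{21}\alpha\theta,\qquad\theta\ge28.
\]
Hence $w_{j-1}\ge\frac{11}{45}\alpha$ and $-2w_j\le(\frac2{21}+\frac1{28})\alpha\theta<\theta w_{j-1}$. This gives \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
The sequence $C_1(i)$ is decreasing, and $|C_d(i)|$ is log-convex by \eqref{eq:top}. So assume $2\le j<d$, and take $\eta=e$. The value of $\sigma$ decreases by $2$ at each step. By \eqref{eq:reflect}, step $i$ rises if step $d-1-i$ falls for $-e$, and the latter step has parameter $-\sigma$. Proposition~\ref{prop:fall}, applied to both $e$ and $-e$, gives the following table, apart from the step excluded in (c).
\[
\begin{array}{l|l|l}
\text{case}&\text{steps that fall}&\text{steps that rise}\\\hline
e\notin\mathbb Z&\sigma\ge3/2&\sigma\le-3/2\\
b+e\text{ even}&\sigma\ge2&\sigma\le-1\\
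b+e\text{ odd}&\sigma\ge1&\sigma\le-e-1
\end{array}
\]
If at most one step is left undecided, the sequence is unimodal. Two steps are left only when $e=2$, $b$ is odd, and they have $\sigma=0$ and $\sigma=-2$. If $b=1$, the second rises by Proposition~\ref{prop:fall}(d). If $b\ge3$, the first falls. Indeed, in \eqref{eq:crit} we then have $s=\theta=0$, $j=2l+2$, $k\ge1$ and $R(z)=(z^2;q^2)_u$. Therefore
\[
w_{j-1}=-\alpha R_{2l},\qquad w_j=-\Bigl(q^{2l}\,\frac{q^{2k}-1}{q^{2l+2}-1}-p^3\Bigr)R_{2l}
\]
have the same sign.

The excluded step has $q=e=2$, $b=4$, $i=3$ and $\sigma=j-1$, so it affects the table only for $7\le d\le12$. For $d=7$, the numbers $C_3(3),C_3(4),C_3(5)$ are $672,-1008,1488$. Thus both undecided steps rise, and the sequence is unimodal.
\end{proof}

\section{Grassmann graphs}\label{sec:gr}

In Subsection~\ref{sec:grterms} we bound the eigenvalues by the last terms of their defining sums. Subsection~\ref{sec:grproof} applies these bounds to prove Theorem~\ref{thm:gr}.

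\subsection{The last terms}\label{sec:grterms}

The formulas of Delsarte \cite{Del} and Eisfeld \cite{Eis}, in the form given in \cite[Section~1.1]{CG}, are
\begin{equation}\label{eq:G}
\begin{aligned}
G_j(i)&=\sum_h(-1)^{j-h}q^{hi+\binom{j-h}2}\qb{d-i}h\qb{d-h}{j-h}\qb{n-d-i+h}h\\
&=\sum_h(-1)^{i-h}q^{j(j-i+h)+\binom{i-h}2}\qb ih\qb{d-h}j\qb{n-d-i+h}{n-d-j}.
\end{aligned}
\end{equation}
Let $q=2$, $p=\frac12$, $n=2d$ and $a:=d-i$. Let $S_h$, for $0\le h\le\min(a,j)$, be the absolute value of the $h$th term of the first sum. For $a\le j$, put $M_a:=S_a$ and define $g_a$ by
\[
G_j(d-a)=(-1)^{j-a}M_ag_a.
\]

\begin{lemma}\label{lem:gr}
If $a>j$, then $G_j(d-a)>0$. If $1\le a\le j$, put
\[
\rho_a:=\frac{(1-p^a)(1-p^{d-a+1})}{(1+p^a)(1-p^{j-a+1})},\qquad
\rho'_a:=\frac{(1-p^{a-1})^2(1-p^{d-a+2})}{3(1-p^{j-a+2})(1-p^{2a-1})}.
\]
Then $1-\rho_a\le g_a\le1-\rho_a(1-\rho'_a)$, with equality on the right if $a\le2$. In particular, $|g_a|\le1$. Moreover,
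\begin{equation}\label{eq:M}
\frac{M_{a-1}}{M_a}=\frac{p^a\rho_a}{1-p^{2a-1}}\le\frac{p^a}{(1+p^a)(1-p^{j-a+1})}<1.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\frac{S_{h-1}}{S_h}=\frac{(1-p^h)^2(1-p^{d-h+1})}{(2^{a-h+1}-1)(1-p^{j-h+1})(1-p^{a+h})}.
\]
This is less than $\frac23$ for $h<a$, which proves the first assertion. For $a\le j$, it equals $\rho_a<2$ at $h=a$ and $\rho'_a$ at $h=a-1$. The bounds on $g_a$ follow. Equation~\eqref{eq:M} follows from $M_a=2^{a(d-a)+\binom{j-a}2}\qb{d-a}{j-a}\qb{2a}a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gr}}\label{sec:grproof}

\begin{proof}[Proof of Theorem~\ref{thm:gr}]
Put $t:=2^{-j}$ and $y:=2^{j-d-1}$. For $j\ge2$, Lemma~\ref{lem:gr} gives
\[
-g_j\ge\Phi(y):=\frac{2(1-t)(1-y)}{1+t}\Bigl(1-\frac{4(1-2t)^2(1-y/2)}{9(1-2t^2)}\Bigr)-1,
\]
with equality if $j=2$. The function $\Phi$ is decreasing on $[0,\frac12]$.

Suppose that $d\ge6$ and $3\le j\le d-2$, so $y\le\frac18$. Then
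\[
\rho_{j-1}\ge\frac{5(1-2t)}{4(1+2t)},\qquad \rho'_{j-1}\le\frac{8(1-4t)^2}{21(1-8t^2)}.
\]
For $j=3$, this gives $\rho_{j-1}(1-\rho'_{j-1})\ge\frac34\cdot\frac56$. For $j\ge4$, we have $t\le\frac1{16}$ and $\rho'_{j-1}\le\frac8{21}(1-4t)$, so
\[
\rho_{j-1}(1-\rho'_{j-1})\ge\frac54\cdot\frac89\cdot\frac{(1-2t)(13+32t)}{21}\ge\frac54\cdot\frac89\cdot\frac{13}{21}>\frac58.
\]
Hence $g_{j-1}\le\frac38$. By \eqref{eq:M}, $M_a\le M_{j-1}/3$ for $a\le j-2$, and $M_{j-1}\le2tM_j/(1+t)$. Since $G_j(i)>0$ for $i<d-j$, we obtain
\[
G_j(i)\ge-\frac{3t}{4(1+t)}M_j\qquad(i\ne d-j).
\]
It remains to show that $\Phi(y)>3t/(4(1+t))$. If $j=3$, then $y\le\frac1{16}$ and $\Phi(\frac1{16})=\frac3{32}>\frac1{12}$. If $j\ge4$, then $(1-2t)^2/(1-2t^2)\le1-\frac{18}5t$, so
\[
(1+t)\Phi(\tfrac18)\ge\tfrac1{48}+\tfrac{29}{48}t-\tfrac{21}8t^2\ge\tfrac{37}{48}t.
\]
Thus $G_j(d-j)$ is negative and is the smallest eigenvalue.

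For $(d,j)=(5,3)$, the values at $i=2,3,4,5$ are $-4080,-5160,2120,-1240$. So $G_3(2)<0$, and the smallest eigenvalue is $G_3(3)$.

If $j=1$, then $\rho_1<1$, so $G_1(d)$ is the only negative value. If $j=2$, only $G_2(d-2)$ and $G_2(d-1)$ can be negative. We have $-g_2\le\Phi(0)=\frac1{21}$, while
\[
g_1M_1/M_2\ge\tfrac59\cdot\tfrac{12}{35}(1-y)\ge\tfrac2{21}.
\]
Hence $G_2(d-1)$ is the smallest. For $d\ge6$ we also have $-g_2\ge\Phi(\frac1{32})=\frac{11}{640}>0$, so $G_2(d-2)<0$.

For the two remaining values of $j$ we use the second sum in \eqref{eq:G}. It gives $G_d(i)=(-1)^i2^{d(d-i)+\binom i2}$, whose minimum is at $i=1$. For $j=d-1$ and $i\ge1$ it gives
\[
G_j(i)=(-1)^{i-1}2^{j(j-i)+\binom i2}H_i,\qquad H_i:=2^{d-i}(2^d-2^{d-i+1}+2)-1.
\]
The power of $2$ is nonincreasing in $i$. Also $0<H_i<2^{2d-i}$ and $H_2>2^{2d-3}$. Therefore the negative values occur at the even indices $i\ge2$, and the smallest is at $i=2=d-j+1$.
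\end{proof}

\end{document}
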